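# Minimax optimal draws from slow Monte Carlo Markov chains for Bayesian shrinkage models with random effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-dimensional linear mixed models with continuous shrinkage priors are fitted by Gibbs sampling. Their statistical theory, however, concerns the exact posterior, which the sampler may fail to reach in any feasible time. We prove statistical guarantees for the draws themselves. For a suitably tuned normal-gamma prior and an arbitrary start, each draw made after polynomially many iterations satisfies the error bounds of the lasso with high probability. These are the slow rate for every design, and the minimax rate $s\log p/n$ under a restricted eigenvalue condition. For a class of priors that includes the horseshoe, the minimax rate is attained from the null model. The results cover deterministic, random and hybrid scans with unknown variance components. They need neither a preliminary estimator nor a minimum signal strength, and they hold for correlated Gaussian designs with $n$ of order $s\log p$. In an example satisfying the hypotheses, the chain stays almost singular to the posterior for exponentially many iterations.

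## 1 Introduction

Consider the Bayesian linear mixed model

$$
\begin{aligned}
Y\mid\beta,u,\tau,\lambda&\sim \mathrm N_n\Big(X\beta+\sum_{i=1}^m Z_iu_i,\ \lambda_0^{-1}I\Big),\\
\beta\mid\tau,\lambda&\sim \mathrm N_p(0,\lambda_0^{-1}D_\tau),\qquad u_i\mid\lambda\sim\mathrm N(0,\lambda_i^{-1}I).
\end{aligned}\tag{1}
$$

Here $X$ has columns $x_1,\dots,x_p$, $Z=(Z_1\cdots Z_m)$ is known, and $D_\tau=\mathrm{diag}(\tau_1,\dots,\tau_p)$. The vectors $\beta,u_1,\dots,u_m$ are independent given $(\tau,\lambda)$. The components of $\lambda$ and $\tau$ are a priori independent, with $\lambda_i\sim\mathrm{Gamma}(a_i,b_i)$ and identically distributed $\tau_j$. We allow $m=0$. Taking $\tau_j\sim\mathrm{Gamma}(c,d)$ gives the normal-gamma prior of Griffin and Brown (2010). Taking $\sqrt{\tau_j}$ half-Cauchy gives the horseshoe of Carvalho, Polson and Scott (2010).

Let $\theta=(\beta,u)$, and let $\pi$ be the posterior law of $(\theta,\tau,\lambda)$. Abrahamsen and Hobert (2017) introduced the normal-gamma version of (1) for problems with $p\gg n$, together with the following sampler.

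> **One iteration of the hybrid algorithm.**
> 1. Redraw $\tau$ from its full conditional distribution.
> 2. With probability $r$, redraw $\theta$ from its full conditional. Otherwise redraw $\lambda$ from its full conditional.

They proved that it is geometrically ergodic if $Z$ has full column rank, $a_1,\dots,a_m>1$, and $a_0$ exceeds a threshold that grows linearly in $p$. Geometric ergodicity is also known for shrinkage models without random effects (Pal and Khare, 2014; Bhattacharya, Khare and Pal, 2022). Such results do not give a running time polynomial in the dimension. Conversely, posterior contraction theorems (Castillo, Schmidt-Hieber and van der Vaart, 2015; Jeong and Ghosal, 2021; Song and Liang, 2023) show that exact posterior draws are accurate, but do not say how to obtain them. Neither theory tells the user whether the output of a run of polynomial length is close to the true $\beta$. We show that it is, whether or not the chain has mixed.

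A *scan* is a random sequence of at most three full conditional updates of the blocks $\theta,\tau,\lambda$, chosen independently at each iteration from a fixed distribution. This includes the hybrid algorithm and the deterministic and random scan Gibbs samplers. Write $\nu_t$ for the law of the chain after $t$ iterations. Fix $B\ge3$, and assume throughout that:

- **(A1)** $n\le p$, $\|x_j\|^2\le n$, $\mathrm{rank}(Z)\le n/2$, $\mathrm{tr}(Z^TZ)\le Bn$, $m\le B$, and $a_i,b_i\in[1/B,B]$. In an iteration, each block is updated with probability at least $1/B$.
- **(A2)** $y=X\beta^*+\xi$ with $\xi=Zu^*+e$. Here $e\sim\mathrm N_n(0,\sigma^2I)$ with $\sigma^2\in[1/B,B]$, and $u^*$ is an independent centered normal vector with $\mathrm{Var}(Zu^*)\preceq BI$. The vector $\beta^*$ has at most $s$ nonzero entries, where $s\ge1$.

The bound on $\mathrm{Var}(Zu^*)$ holds, for example, for random intercepts with bounded variances and group sizes. Let $P$ be the projection onto the orthogonal complement of the column space of $Z$. Define the restricted eigenvalue

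$$
\phi(k)=\min\Big\{\frac{\|PXv\|^2}{n\|v\|^2}:\ v\ne0,\ \|v\|_1^2\le k\|v\|^2\Big\}\le1 .
$$

The priors depend on a tuning parameter $L$, which should be thought of as a multiple of $\log p$. Our goal is the pair of bounds

$$
\|PX(\beta-\beta^*)\|^2\le C_0\frac{sL}{\phi},\qquad \|\beta-\beta^*\|^2\le C_0\frac{sL}{n\phi^2}.\tag{2}
$$

In the first two propositions, $C_0$ is a sufficiently large constant that depends only on $B$.

**Proposition 1.** *Take the normal-gamma prior with $d=nL$ and $e^{-L}\le c\le1/p$, where $C_0\log p\le L\le n/C_0$. Suppose that $\|\beta^*\|_1^2\le Bn/L$. With probability at least $1-C_0/p$ over $y$, the following holds for every initial law $\nu_0$, every $H\ge\max\{1,\mathrm{KL}(\nu_0\|\pi)\}$, and every*

$$t\ge C_0H^3p^{24}c^{-6}.$$

*With $\nu_t$-probability at least $1-C_0(cp/L+1/p)$:*

1. *$\|PX(\beta-\beta^*)\|^2\le C_0\big(\sqrt{nL}\,\|\beta^*\|_1+L\big)$, with no further condition on $X$, and*
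2. *the bounds (2) hold with $\phi=\phi(C_0s)$, provided this number is positive.*

The start can be anywhere. Suppose the initial $\log\tau_j$ and $\log\lambda_i$ are independent and uniform on arbitrary unit intervals in $[-\log R,\log R]$, and $\theta$ is drawn from its full conditional. Then one may take $H=C_0p^3R$ (Appendix A). So with $c=1/p$ and $L=C_0\log p$, which do not depend on $s$ or $X$, the running time is polynomial in $p$ and $R$.

The choice $d=nL$ shrinks large coefficients about as much as the lasso does. Our second result allows the heavy tails that are used to avoid this bias. Let $g(\tau)$ be the prior density of $\log\tau_j$ evaluated at $\log\tau$, and let $\gamma(\tau)=\tau g'(\tau)/g(\tau)$. We require $g$ to be positive and continuously differentiable, with

$$
\gamma\ \text{nonincreasing},\qquad -1-d\tau\le\gamma(\tau)\le1,\qquad 0\le d\le nL.\tag{3}
$$

Put $\eta=p^{-3}$. We also require the prior to be concentrated near zero, but only moderately so:

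$$
\Pr(\tau_j>\eta)\le e^{-L},\qquad g(\tau)\ge e^{-BL}\quad\text{for }\eta\le\tau\le\frac1{n+d}.\tag{4}
$$

For $C_0\log p\le L\le n$, direct calculation verifies (3) and (4) in two cases.

- The normal-gamma prior with $c=e^{-2L}$ and any $d\in[e^{-L},nL]$. Here $g(\tau)=(d\tau)^ce^{-d\tau}/\Gamma(c)$ and $\gamma(\tau)=c-d\tau$.
- The horseshoe with global scale $\varsigma=e^{-2L}$, taking $d=0$. Here $g(\tau)\propto\sqrt\tau/(\tau+\varsigma^2)$ and $\gamma(\tau)=\frac12-\tau/(\tau+\varsigma^2)$.

Call $A=\{j:\tau_j>\eta\}$ the *active set*. A *null start* is either of two laws. The first draws $(\tau,\lambda)$ from the prior conditioned on $\{A=\emptyset,\ \lambda\in[1,2]^{m+1}\}$, and then draws $\theta$ from its full conditional. The second is $\pi_0=\pi(\cdot\mid A=\emptyset)$.

**Proposition 2.** *Let the prior satisfy (3) and (4). Suppose that $\|X\beta^*\|^2\le Bn$ and that, for some $\phi\in(0,1]$,*

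$$\phi(C_0n/L)\ge\phi,\qquad L\ge C_0\phi^{-2}\log p,\qquad sL\le\phi n/C_0 .$$

*With probability at least $1-C_0/p$ over $y$, the following holds from a null start for every $t\ge e^{C_0L}$. With $\nu_t$-probability at least $1-C_0/p$, the bounds (2) hold and $|A|\le C_0s/\phi^2$.*

For fixed $\phi$ we can take $L\asymp\log p$. The running time is then polynomial, and (2) has the minimax order when $s$ is at most a fixed power of $p$ below one (Raskutti, Wainwright and Yu, 2011). Suppose the rows of $X$ are independent centered normal vectors, with variances at most $1/2$ and a covariance matrix whose smallest eigenvalue is bounded below. Then, with high probability, $\phi(k)$ is bounded below for $k$ up to a multiple of $n/\log p$ (Raskutti, Wainwright and Yu, 2010). For such designs, the conditions on $X$ in both propositions hold once $n$ exceeds a multiple of $s\log p$.

The hypotheses of Proposition 2 do not imply rapid mixing.

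**Proposition 3.** *Take the horseshoe above, or the normal-gamma prior above with $d=1$. Let $m=0$, $n=p$, $\sigma=a_0=b_0=1$ and $L=\kappa\log p$, where $\kappa$ is a sufficiently large constant. For all large $p$, there are $X$ and $\beta^*$ that satisfy the hypotheses of Proposition 2, with $\phi$ an absolute constant, and have the following property. With probability at least $1-C/p$ over $y$, the chain started from $\pi_0$ satisfies*

$$\|\nu_t-\pi\|_{\mathrm{TV}}\ge1-e^{-n/C}\qquad\text{for all }t\le e^{n/C},$$

*where $C$ depends only on $B$.*

Earlier polynomial-time results treat different situations. Lee and Zhang (2024) and Cui and Qin (2025) bound mixing times for the Bayesian lasso. Its prior is log-concave, and its posterior does not contract at the optimal rate (Castillo et al., 2015). Yang, Wainwright and Jordan (2016) and Zhou et al. (2022) prove rapid mixing for Metropolis chains on supports, under conditions that ensure consistent variable selection. Atchadé (2021) treats a spike and slab sampler with a good initial distribution. Chen, Sheehan and Zadik (2024) recover binary signals with a low-temperature chain, for designs with independent normal entries. For such designs, Kumar, Sarkar, Tian and Zhu (2026) sample spike and slab posteriors when $n\gtrsim s^{3/2}\log^2p+s\log^3p$, after a sparse recovery step. We know of no earlier polynomial-time minimax guarantee for cold-started Gibbs samplers with continuous shrinkage priors.

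Our starting point is that relative entropy forces even a slow chain to become locally stationary. This idea is taken from Liu, Mohanty, Raghavendra, Rajaraman and Wu (2024), and has a Langevin counterpart in Balasubramanian et al. (2022). The new step is to turn local stationarity into approximate Stein identities for the marginal posterior of $(\tau,\lambda)$. Explicit test functions then yield the optimality conditions of a sparse regression method. From there we adapt arguments for the lasso (Bickel, Ritov and Tsybakov, 2009; Städler, Bühlmann and van de Geer, 2010) and for forward-backward selection (Zhang, 2011).

The results have limits. The exponents in the running times are large and have not been optimized. The global shrinkage parameters are fixed, and all conditional draws are assumed exact. We make no claim about credible sets.

Section 2 records the conditional and marginal distributions that we need. Section 3 proves Propositions 1 and 2. The Appendices contain the derivations, the proofs of the lemmas, and the proof of Proposition 3.

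## 2 The Samplers

Let $\Pi_\theta,\Pi_\tau,\Pi_\lambda$ be the three update kernels. The full conditional of $\theta$ is normal. Given $(\theta,\lambda)$, the variables $\log\tau_j$ are independent, with densities proportional to

$$
g(\tau_j)\,\tau_j^{-1/2}\exp\{-\lambda_0\beta_j^2/(2\tau_j)\}.\tag{5}
$$

Given $(\theta,\tau)$, the $\lambda_i$ are independent gamma variables. In particular, $\lambda_0$ has shape $\alpha=a_0+(n+p)/2$ and rate

$$R_0=b_0+\tfrac12\|y-X\beta-Zu\|^2+\tfrac12\beta^TD_\tau^{-1}\beta .$$

Our analysis takes place in the $(\tau,\lambda)$ marginal. Define

$$
M=\Big(I+\sum_{i=1}^m\frac{\lambda_0}{\lambda_i}Z_iZ_i^T\Big)^{-1},\qquad \Sigma=M^{-1}+XD_\tau X^T,\qquad w=\Sigma^{-1}y,
$$

$$
h_j=x_j^Tw,\qquad k_j=x_j^T\Sigma^{-1}x_j,\qquad z_j=\lambda_0h_j^2,\qquad \omega=\sqrt{\lambda_0}.
$$

Then $P\preceq M\preceq I$, $MP=P$, $k_j\le n$ and $\tau_jk_j\le1$. The marginal likelihood $\ell(\tau,\lambda)$ is the $\mathrm N_n(0,\Sigma/\lambda_0)$ density at $y$. Given $(\tau,\lambda)$, we have $\beta\sim\mathrm N_p(\hat\beta,V/\lambda_0)$, where

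$$
\hat\beta_j=\tau_jh_j,\qquad V=(X^TMX+D_\tau^{-1})^{-1}=D_\tau-D_\tau X^T\Sigma^{-1}XD_\tau .\tag{6}
$$

Since $\Sigma w=y$, we also have $w=M(y-X\hat\beta)$. Thus $w$ is a residual, and $z_j$ measures its correlation with $x_j$.

Write $\partial_j=\tau_j\,\partial/\partial\tau_j$ for $j\ge1$, and $\partial_0=\lambda_0\,\partial/\partial\lambda_0$. Appendix A shows that the scores of the marginal posterior of $(\log\tau,\log\lambda)$ in these directions are

$$
\gamma(\tau_j)+\tfrac12\tau_j(z_j-k_j)\qquad\text{and}\qquad\tfrac12(N-Q),\tag{7}
$$

where $N=N(\tau,\lambda)\in[n/2,2n]$ and

$$
Q=\lambda_0\|w\|^2+\sum_{j=1}^p\tau_jz_j+2b_0\lambda_0 .
$$

It also shows that

$$
\partial_jz_j=-2\tau_jk_jz_j,\qquad|\partial_0Q|\le Q.\tag{8}
$$

For a function $\psi(\tau,\lambda)$, define the Stein operators

$$
\mathcal S_j\psi=\partial_j\psi+\psi\big\{\gamma(\tau_j)+\tfrac12\tau_j(z_j-k_j)\big\},\qquad
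\mathcal S_0\psi=\partial_0\psi+\tfrac12\psi\,(N-Q).
$$

## 3 Proof of Propositions 1 and 2

Below, $C$ denotes positive constants that depend only on $B$, and not on $C_0$. We choose $C_0$ last. Under either proposition, (3) holds and $p\ge n\ge C_0L\ge C_0^2\log p$, so $n$ and $p$ may be assumed large. The lemmas are proved in Appendix B.

### 3.1 Approximate stationarity

Let $\mathrm{Hel}(\nu,\nu')^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. Call a law $\nu\ll\pi$ *$\varepsilon$-stationary* if $\mathrm{Hel}(\nu,\nu\Pi)\le\varepsilon$ for each of the three updates $\Pi$.

**Lemma 1.** *Let $H\ge\max\{1,\mathrm{KL}(\nu_0\|\pi)\}$ and $0<\varepsilon<1$. If $t\ge CH^3\varepsilon^{-6}$, then there is $t'\ge t$ such that $\nu_{t'}$ is $\varepsilon$-stationary and $\|\nu_t-\nu_{t'}\|_{\mathrm{TV}}\le\varepsilon$.*

Such a law can be far from $\pi$. Nevertheless, it nearly satisfies the integration by parts formulas of $\pi$. Test functions are locally Lipschitz, and their derivatives are understood almost everywhere.

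**Lemma 2.** *Let $\nu$ be $\varepsilon$-stationary.*

1. *If $|\psi|(1+Q)+|\partial_0\psi|\le1$, then $|\mathrm E_\nu\mathcal S_0\psi|\le Cp\varepsilon$.*
2. *If $j\ge1$ and $|\psi|(1+|\gamma(\tau_j)|+\tau_jz_j)+|\partial_j\psi|\le1$, then $|\mathrm E_\nu\mathcal S_j\psi|\le C\varepsilon$.*

### 3.2 Bounds on $Q$, $z_j$ and $\tau_j$

Let $G=\{n/16\le Q\le8n\}$ and $\delta=p\varepsilon+e^{-n/11}$.

**Lemma 3.** *If $\nu$ is $\varepsilon$-stationary, then $\nu(G^c)\le C\delta$.*

The next lemma converts a pointwise inequality into a probability bound, much as a drift condition does.

**Lemma 4.** *Let $\nu$ be $\varepsilon$-stationary and let $j\ge1$. Suppose that $|\psi|(1+|\gamma(\tau_j)|)+|\partial_j\psi|\le K$. Suppose also that $\mathcal S_j\psi\ge W-b$ for a function $W\ge0$ and a constant $b\ge0$. Then $\mathrm E_\nu[W1_G]\le b+CK\delta$.*

From now on, take $\varepsilon=cp^{-4}$ for Proposition 1 and $\varepsilon=e^{-(B+2)L}$ for Proposition 2. Then $\delta\le2cp^{-3}$ and $\delta\le2e^{-(B+1)L}$, respectively.

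**Lemma 5.** *Let $\nu$ be $\varepsilon$-stationary. Each statement below holds on $G$, outside a set of the indicated $\nu$-probability.*

1. *Under either proposition, $\max_jz_j\le CnL$, outside probability $C/p$.*
2. *Under Proposition 1, $\sum_jd\tau_j1\{z_j\le d\}\le L$, outside probability $C(cp/L+1/p)$.*
3. *Under Proposition 2, $\tau_jz_j+n\lambda_0\hat\beta_j^2>L$ for all $j\in A$, outside probability $C/p$.*

Part 1 says that no covariate is strongly correlated with the residual. Part 2 plays the role of the subgradient condition for the lasso. Part 3 says that every active coefficient is significant.

### 3.3 A bound on $\hat\beta-\beta^*$

**Lemma 6.** *With probability at least $1-C/p$,*

$$
\|\xi\|^2\le Cn,\qquad\|P\xi\|^2\ge n/C,\qquad\sup_\lambda\|X^TM\xi\|_\infty\le C\sqrt{n\log p}.\tag{9}
$$

*The last bound also holds with $P$ in place of $M$.*

**Lemma 7.** *Under Proposition 2, the following holds outside an event of probability $C/p$. For either null start, $\mathrm{KL}(\nu_0\|\pi)\le Cn$ and $\sup_t\nu_t(|A|>Cn/L)\le e^{-n}$.*

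Write $\|v\|_M^2=v^TMv$, so that $\|Pv\|\le\|v\|_M$. For a set $T$, let $v_T$ be $v$ with the entries outside $T$ set to zero.

**Lemma 8.** *Fix $(\tau,\lambda)$ and $T\subseteq\{1,\dots,p\}$, and put $\Theta=|T|+n\sum_{j\notin T}\tau_j$. Draw $\beta$ from its conditional law. Each of the bounds*

$$\lambda_0\|X(\beta-\hat\beta)\|_M^2\le C\Theta\log p,\qquad n\phi\lambda_0\|\beta-\hat\beta\|^2\le C\Theta\log p$$

*holds with probability at least $1-1/p$. The second requires $\phi\le\phi(\max\{1,|T|\})$.*

Fix $y$ for which (9) holds, and $(\tau,\lambda)\in G$ with $\max_jz_j\le CnL$. Put $\Delta=\hat\beta-\beta^*$. Since $w=M(\xi-X\Delta)$,

$$\|X\Delta\|_M^2=\langle X^TM\xi,\Delta\rangle-\sum_jh_j\Delta_j .$$

Moreover, $\lambda_0h_j\hat\beta_j=\tau_jz_j$ and $\omega|h_j|\le C\sqrt{nL}$. Hence, for every set $S$,

$$
\lambda_0\|X\Delta\|_M^2+\sum_{j\notin S}\tau_jz_j\le C\lambda_0\sqrt{n\log p}\,\|\Delta\|_1+C\omega\sqrt{nL}\,\big(\|\Delta_S\|_1+\|\beta^*_{S^c}\|_1\big).\tag{10}
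$$

We will need to bound $\omega$ from both sides. Since $\|w\|^2\le2\|\xi\|^2+2\|X\Delta\|_M^2$, we have

$$\frac n{16}\le Q\le Cn\omega^2+2\Big(\lambda_0\|X\Delta\|_M^2+\sum_j\tau_jz_j\Big).$$

Therefore

$$
\lambda_0\|X\Delta\|_M^2+\sum_j\tau_jz_j\le\frac n{64}+Cn\omega\quad\text{implies}\quad\omega\ge1/C.\tag{11}
$$

### 3.4 The final step

Let $\nu=\nu_{t'}$ be the law given by Lemma 1. For Proposition 2 we use $H=Cn$ from Lemma 7, so that $t\ge e^{C_0L}$ suffices. The law $\nu\Pi_\theta$ is within $2\varepsilon$ of $\nu_t$ in total variation, and it has the same $(\tau,\lambda)$ marginal as $\nu$. It is therefore enough to prove the error bounds under $\nu\Pi_\theta$, on the events supplied by Lemmas 3, 5, 7 and 8. The exceptional probabilities add up to the amounts stated in the propositions.

**Proof of Proposition 1.** Put $o_j=d\tau_j1\{z_j\le d\}$, so that $\sum_jo_j\le L$. Considering the cases $z_j\le d$ and $z_j>d$ gives

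$$
d\tau_j\le\tau_jz_j+o_j,\qquad\sqrt d\,\omega|\hat\beta_j|=\tau_j\sqrt{dz_j}\le\tau_jz_j+o_j.\tag{12}
$$

In particular, $\sqrt d\,\omega\|\hat\beta\|_1\le Q+L\le9n$.

We first bound $\omega$ from above. Since $Pw=P\xi-PX\Delta$,

$$\|P\xi\|^2=\langle P\xi,w\rangle+\langle X^TP\xi,\Delta\rangle .$$

Multiply by $\omega$. Use (9), $\omega\|w\|\le\sqrt{8n}$, and the bounds on $\|\hat\beta\|_1$ and $\|\beta^*\|_1$. This gives

$$\omega n/C\le Cn+Cn\omega\sqrt{(\log p)/L}.$$

For large $C_0$ the last term can be absorbed, so $\omega\le C$.

The first term on the right of (10) is consequently at most $\frac12\sqrt d\,\omega\|\Delta\|_1$. Applying (12) to the coordinates outside $S$, we obtain

$$
\lambda_0\|X\Delta\|_M^2+\frac12\sum_{j\notin S}\tau_jz_j\le C\sqrt d\,\omega\big(\|\Delta_S\|_1+\|\beta^*_{S^c}\|_1\big)+\frac L2.\tag{13}
$$

Take $S=\emptyset$. Since $\sqrt d\,\|\beta^*\|_1\le Cn$ and $L\le n/64$, (11) gives $\omega\ge1/C$. Thus

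$$\|X\Delta\|_M^2+\sum_j\tau_jz_j\le C\big(\sqrt d\,\|\beta^*\|_1+L\big).$$

By (12), $n\sum_j\tau_j\le L^{-1}(\sum_j\tau_jz_j+L)$. Lemma 8 with $T=\emptyset$ now proves part 1.

Next let $S$ be the support of $\beta^*$. If $\sqrt{ds}\,\omega\|\Delta\|\le L$, then $n\|\Delta\|^2\le CL$, and the right side of (13) is at most $CL$. Otherwise, the right side of (13) is at most $C\sqrt{ds}\,\|\Delta\|$. In that case (12) gives $\|\Delta_{S^c}\|_1\le C\sqrt s\,\|\Delta\|$, so $\|\Delta\|_1^2\le C_0s\|\Delta\|^2$, and

$$n\phi\|\Delta\|^2\le\|X\Delta\|_M^2\le C\sqrt{ds}\,\|\Delta\| .$$

In both cases,

$$
\|X\Delta\|_M^2+\sum_{j\notin S}\tau_jz_j\le\frac{CsL}\phi,\qquad n\|\Delta\|^2\le\frac{CsL}{\phi^2}.\tag{14}
$$

Apply Lemma 8 with $T=S$. By (12) and (14), $\Theta\le Cs/\phi$, and part 2 follows. ∎

**Proof of Proposition 2.** Let $S$ be the support of $\beta^*$, and put $T=A\cup S$. By Lemma 7, $|T|\le Cn/L$. So $\|PXv\|^2\ge n\phi\|v\|^2$ for every $v$ supported on $T$.

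For $j\notin T$ we have $\omega|\hat\beta_j|=\tau_j\sqrt{z_j}\le C\eta\sqrt{nL}$. Hence

$$
\omega\|X\Delta_{T^c}\|\le\sqrt n\,\omega\|\Delta_{T^c}\|_1\le Cp\eta n\sqrt L\le1.\tag{15}
$$

For $j\in A$, put $v_j=\sqrt n\,\omega|\hat\beta_j|$. Parts 1 and 3 of Lemma 5 give $L<C\sqrt L\,v_j+v_j^2$, so $v_j^2\ge L/C$. With $a=\sqrt n\,\omega\|\Delta_T\|$, it follows that

$$
|A\setminus S|\le Ca^2/L.\tag{16}
$$

Again we first bound $\omega$ from above. By (9),

$$
\|P\xi-PX\Delta_T\|^2\ge\|P\xi\|^2-C\sqrt{|T|\,n\log p}\,\|\Delta_T\|+n\phi\|\Delta_T\|^2\ge\|P\xi\|^2-\frac{C|T|\log p}\phi .
$$

The subtracted term is at most $Cn/C_0$, so the left side is at least $n/C$. By (15), $\omega\|P\xi-PX\Delta_T\|\le\omega\|w\|+1\le\sqrt{8n}+1$. Thus $\omega\le C$.

By (15) and (16), $\sqrt n\,\omega\|\Delta\|_1\le(\sqrt s+Ca/\sqrt L)a+1$. Substitution into (10) gives

$$
\lambda_0\|X\Delta\|_M^2+\sum_{j\notin S}\tau_jz_j\le C\sqrt{\frac{\log p}L}\,a^2+C\sqrt{sL}\,(a+1).\tag{17}
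$$

The left side is at least $\phi a^2/2-1$, by (15). The coefficient of $a^2$ on the right is at most $\phi/4$ when $C_0$ is large. Therefore $a\le C\sqrt{sL}/\phi$, and both sides of (17) are at most $CsL/\phi$. By (16), $|T|\le Cs/\phi^2$.

It remains to bound $\omega$ from below. We have $\|\beta^*\|_1^2\le s\|X\beta^*\|^2/(n\phi)\le Bn/L$. Hence

$$
\sum_{j\in S}\tau_jz_j\le C\sqrt{nL}\,\omega\|\hat\beta_S\|_1\le Cn\omega+C\sqrt{sL}\,a\le Cn\omega+CsL/\phi .
$$

Since $sL/\phi\le n/C_0$, (11) applies, and $\omega\ge1/C$. This proves (14). Finally, apply Lemma 8 with the present $T$. Here $\Theta\le Cs/\phi^2$, so $\Theta\log p\le CsL$, and (2) follows. ∎

# Appendices

## A Derivation of the scores and the initial entropy

Fix $j\ge1$ and put $\Sigma_{-j}=\Sigma-\tau_jx_jx_j^T$. The quantities $\alpha_j=x_j^T\Sigma_{-j}^{-1}x_j\le n$ and $\upsilon_j=x_j^T\Sigma_{-j}^{-1}y$ do not depend on $\tau_j$. The Sherman–Morrison formula gives

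$$k_j=\frac{\alpha_j}{1+\alpha_j\tau_j},\qquad h_j=\frac{\upsilon_j}{1+\alpha_j\tau_j}.$$

Up to a term free of $\tau_j$,

$$\log\ell=U_j-\tfrac12\log(1+\alpha_j\tau_j),\qquad U_j=\frac{\lambda_0\upsilon_j^2\tau_j}{2(1+\alpha_j\tau_j)}.$$

Differentiation gives the first parts of (7) and (8). Since $2U_j=\tau_jz_j(1+\alpha_j\tau_j)$, we also have

$$
\partial_jU_j=\tfrac12\tau_jz_j\le U_j,\qquad2U_j\le\tau_jz_j+n\lambda_0\hat\beta_j^2.\tag{18}
$$

Next put $\Sigma_0=I+XD_\tau X^T$, so that $\partial_0(\Sigma/\lambda_0)=-\Sigma_0/\lambda_0$. Then

$$2\,\partial_0\log\ell=\mathrm{tr}(\Sigma^{-1}\Sigma_0)-\lambda_0w^T\Sigma_0w .$$

Adding the prior score $a_0-b_0\lambda_0$ gives the second part of (7), with $N=2a_0+\mathrm{tr}(\Sigma^{-1}\Sigma_0)$.

Let $\zeta_1,\dots,\zeta_n\ge0$ be the eigenvalues of $\Sigma_0^{-1/2}\big(\sum_{i\ge1}\lambda_i^{-1}Z_iZ_i^T\big)\Sigma_0^{-1/2}$. At most $n/2$ of them are nonzero. Let $\tilde y_l$ be the coordinates of $\Sigma_0^{-1/2}y$ in an orthonormal eigenbasis. Then

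$$
N=2a_0+\sum_l\frac1{1+\lambda_0\zeta_l},\qquad Q=2b_0\lambda_0+\sum_l\frac{\lambda_0\tilde y_l^2}{(1+\lambda_0\zeta_l)^2}.
$$

Thus $n/2\le N\le2n$. The logarithm of each nonzero term of $Q$ has $\partial_0$-derivative in $[-1,1]$, so $|\partial_0Q|\le Q$.

Finally, consider the start described after Proposition 1. Let $\mu$ be the prior of $(\tau,\lambda)$, and put $\bar\ell=\int\ell\,d\mu$. The divergence $\mathrm{KL}(\nu_0\|\pi)$ equals $\log\bar\ell-\mathrm E_{\nu_0}\log(\ell f_\mu)$, where $f_\mu$ is the prior density of $(\log\tau,\log\lambda)$. We have $\bar\ell\le\mathrm E_\mu\lambda_0^{n/2}\le e^{Cn\log n}$. On the support of $\nu_0$,

$$-\log f_\mu\le p\{\log(R/c)+dR\}+CR,\qquad-\log\ell\le Cn\log(pR)+R\|y\|^2 .$$

On the event (9), $\|y\|^2\le Cn^2$. Since $d\le n^2$, the divergence is at most $Cp^3R$.

## B Proofs of the lemmas

### B.1 Proof of Lemma 1

For a single update $\Pi$, the chain rule for relative entropy gives

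$$\mathrm{KL}(\nu\|\pi)-\mathrm{KL}(\nu\Pi\|\pi)=\mathrm{KL}(\nu\|\nu\Pi)\ge\mathrm{Hel}(\nu,\nu\Pi)^2 .$$

Apply a fixed sequence of at most three updates to $\nu$, and let $D$ be the total decrease in relative entropy. By Cauchy–Schwarz, every intermediate law, and the final one, is within Hellinger distance $\sqrt{3D}$ of $\nu$. Markov kernels contract this distance. Hence $\mathrm{Hel}(\nu,\nu\Pi)\le2\sqrt{3D}$ for every $\Pi$ in the sequence.

Put $D_t=\mathrm{KL}(\nu_t\|\pi)-\mathrm{KL}(\nu_{t+1}\|\pi)$. By convexity, $D_t$ is at least the average of $D$ over the scan. Total variation is bounded by Hellinger distance, so for each of the three updates,

$$\mathrm{Hel}(\nu_t,\nu_t\Pi)^2\le12BD_t,\qquad\|\nu_t-\nu_{t+1}\|_{\mathrm{TV}}^2\le3D_t .$$

Now $\sum_tD_t\le H$, and $\|\nu_t-\nu_{t+1}\|_{\mathrm{TV}}$ is nonincreasing in $t$. This distance is therefore at most $\sqrt{3H/t}$.

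Let $l=\lceil12BH/\varepsilon^2\rceil$. Some $t'\in\{t,\dots,t+l-1\}$ has $D_{t'}\le H/l$, and then $\nu_{t'}$ is $\varepsilon$-stationary. Also $\|\nu_t-\nu_{t'}\|_{\mathrm{TV}}\le l\sqrt{3H/t}\le\varepsilon$. ∎

### B.2 Proof of Lemma 2

Let $\nu''=\nu\Pi_\theta$. Let $\nu'=\nu\Pi_\lambda$ in part 1, and $\nu'=\nu\Pi_\tau$ in part 2. Then $\mathrm{Hel}(\nu',\nu'')\le2\varepsilon$. By Cauchy–Schwarz, for any $F$,

$$
|\mathrm E_{\nu'}F-\mathrm E_{\nu''}F|\le2\varepsilon\big(2\mathrm E_{\nu'}F^2+2\mathrm E_{\nu''}F^2\big)^{1/2}.\tag{19}
$$

We will also use the following fact. If $W$ is a nonnegative constant plus the squared norm of a normal vector, then $\mathrm EW^2\le3(\mathrm EW)^2$.

For part 1, take $F=\partial_0\psi+\psi(\alpha-\lambda_0R_0)$. Under $\nu'$, given the other variables, $\lambda_0R_0$ is $\mathrm{Gamma}(\alpha,1)$ and $\log\lambda_0$ has score $\alpha-\lambda_0R_0$. So $\mathrm E_{\nu'}F=0$ and $\mathrm E_{\nu'}F^2\le Cp$.

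Under $\nu''$, differentiating the normal integral over $\theta$ gives Fisher's identity,

$$\mathrm E[\alpha-\lambda_0R_0\mid\tau,\lambda]=\tfrac12(N-Q).$$

Hence $\mathrm E_{\nu''}F=\mathrm E_\nu\mathcal S_0\psi$. Also $\mathrm E[(\lambda_0R_0)^2\mid\tau,\lambda]\le3(\alpha+Q/2)^2$, so $\mathrm E_{\nu''}F^2\le Cp^2$. Now apply (19).

For part 2, put $W=\lambda_0\beta_j^2/\tau_j$ and take $F=\partial_j\psi+\psi(\gamma-\frac12+\frac12W)$, where $\gamma=\gamma(\tau_j)$. The factor multiplying $\psi$ is the score of (5). Since $\beta_j\ne0$ almost surely, the density (5) decays fast enough for integration by parts, and $\mathrm E_{\nu'}F=0$.

Next integrate $\psi^2W$ by parts, conditionally on all variables other than $\tau_j$. Since $\partial_jW=-W$,

$$
\tfrac12\mathrm E[\psi^2W^2]=\mathrm E\big[\psi W\big(\tfrac32\psi-\gamma\psi-2\partial_j\psi\big)\big]\le2\big(\mathrm E[\psi^2W^2]\big)^{1/2}.
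$$

These conditional expectations are finite, so $\mathrm E[\psi^2W^2]\le16$. It follows that $\mathrm E_{\nu'}F^2\le C$.

Under $\nu''$, (6) gives $\mathrm E[W\mid\tau,\lambda]=\tau_jz_j+1-\tau_jk_j$. Hence $\mathrm E_{\nu''}F=\mathrm E_\nu\mathcal S_j\psi$ and $\mathrm E_{\nu''}F^2\le C$. Apply (19) again. ∎

### B.3 Proof of Lemma 3

First take $\psi=\min\{1,e^{(Q-8n)/4}\}/(1+Q)$. By (8), $|\partial_0\psi|\le\psi(Q/4+1)\le1$, so Lemma 2 applies to $\psi/2$. Since $N\le2n$,

$$-\mathcal S_0\psi\ge\psi\,(Q/4-n-1).$$

The right side is at least $1/10$ when $Q\ge8n$. It is negative only when $Q<4n+4$, and there it is at least $-(n+1)e^{1-n}$. Taking expectations gives $\nu(Q\ge8n)\le C\delta$.

Next take $\psi=\min\{1,e^{(n/16-Q)/2}\}$. Then $|\partial_0\psi|\le\psi Q/2$, and Lemma 2 applies to $\psi/(Cn)$. Since $N\ge n/2$,

$$\mathcal S_0\psi\ge\psi\,(n/4-Q).$$

The right side is at least $3n/16$ when $Q\le n/16$, and at least $-e^{-3n/32}$ everywhere. Hence $\nu(Q\le n/16)\le C\delta$. ∎

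### B.4 Proof of Lemma 4

Let $\chi$ be the function of $\tau_jz_j$ that equals one on $[0,8n]$, vanishes on $[16n,\infty)$, and is linear in between. By (8), $|\partial_j(\tau_jz_j)|\le\tau_jz_j$. Since $\tau_jz_j\le Q$, we have $\chi=1$ on $G$ and $|\partial_j\chi|\le2\cdot1_{G^c}$. Therefore

$$\mathcal S_j(\psi\chi)=\chi\,\mathcal S_j\psi+\psi\,\partial_j\chi\ge W1_G-b-2K1_{G^c}.$$

Lemma 2 applies to $\psi\chi/(CnK)$, so the left side has expectation at most $CnK\varepsilon$. Lemma 3 completes the proof. ∎

### B.5 Proof of Lemma 5

Fix $j$ and drop it from $\tau_j,z_j,k_j,U_j$ and $\partial_j$. Let $\Phi$ be the prior distribution function of $\tau$, so that $\partial\Phi=g$. By (3), the law of $\log\tau$ is log-concave. Hence $\Phi/g$ is nondecreasing and $(1-\Phi)/g$ is nonincreasing. Also $1-\Phi\le g/|\gamma|$ wherever $\gamma<0$. Finally, $\gamma\le1$ implies $\Phi\ge g$.

*Part 1.* Put $\bar\tau=1/(n+d)$ and $J=\Phi(\bar\tau)/g(\bar\tau)\ge1$. We have $J\le e/c$ under Proposition 1, and $J\le e^{BL}$ under Proposition 2. Define

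$$\bar z=16(n+d)+8n\log(Jp^2)\le CnL .$$

Take $\psi=f(\tau)F(z)$, where

$$
f(\tau)=\begin{cases}\Phi(\tau)/g(\tau),&\tau\le\bar\tau,\\ J\bar\tau/\tau,&\tau>\bar\tau,\end{cases}\qquad F(z)=\min\{1,e^{(z-\bar z)/(8n)}\}.
$$

Then $f\le J$ and $\tau f\le J\bar\tau$. For $\tau<\bar\tau$ we have $\partial f+\gamma f=1$. For $\tau>\bar\tau$ we have $\partial f+\gamma f\ge-(2n+3d)\tau f$. By (8) and $k\le n$, we have $\partial F\ge-\tau zF/4$. Therefore

$$\mathcal S_j\psi\ge F1\{\tau<\bar\tau\}+\tau fF\{z/4-3(n+d)\}.$$

If $z\ge\bar z$, the right side is at least one. It can be negative only if $z<12(n+d)$. In that case $F\le1/(Jp^2)$, so the right side is at least $-3p^{-2}$. Thus $\mathcal S_j\psi\ge1\{z\ge\bar z\}-3p^{-2}$.

We have $|\gamma f|\le2J$, $|\partial f|\le3J$, and, since $\tau k\le1$, $|\partial F|\le\bar z/(4n)$. So Lemma 4 applies with $K=CJL$, and gives

$$\nu(G\cap\{z\ge\bar z\})\le3p^{-2}+CJL\delta\le Cp^{-2}.$$

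Sum over $j$.

*Part 2.* Take $\psi=f(\tau)F(z)$, where

$$f(\tau)=\frac1{1+d\tau/n},\qquad F(z)=\min\{1,e^{(d-z)/(16n)}\}.$$

Now $\partial f\le0$, $\partial F\le\tau zF/8$ and $\gamma=c-d\tau$. Hence

$$\mathcal S_j\psi\le c+\tau fF\,(5z/8-d).$$

If $z\le d$, the second term is at most $-\frac38d\tau f\le-\frac3{16}\min\{d\tau,n\}$. It is positive only if $z>8d/5$. There, since $\tau f\le1$, it is at most $4ne^{-3L/80}\le p^{-2}$.

We have $|\gamma f|\le1+n$, $|\partial f|\le1$ and $|\partial F|\le zF/(8n)\le CL$. Lemma 4, applied to $-\psi$ with $K=Cn$, gives

$$\mathrm E_\nu\big[1_G\min\{d\tau,n\}1\{z\le d\}\big]\le C(c+p^{-2}).$$

Sum over $j$ and apply Markov's inequality at level $L$. Since $L<n$, no term is truncated when the sum is at most $L$.

*Part 3.* Put $p_0=1-\Phi(\eta)\le e^{-L}$. Take $\psi=f(\tau)F(U)$, where

$$
f(\tau)=\begin{cases}\dfrac{p_0}{1-p_0}\,\dfrac{\Phi(\tau)}{g(\tau)},&\tau\le\eta,\\[2mm] \dfrac{1-\Phi(\tau)}{g(\tau)},&\tau>\eta,\end{cases}\qquad F(U)=\big(e^{-U}-e^{-L/2-1}\big)_+ .
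$$

The function $f$ is continuous, and $\partial f+\gamma f\le2p_0-1\{\tau>\eta\}$. By (18), $\partial F+\frac12\tau zF\le0$. Consequently,

$$-\mathcal S_j\psi\ge F1\{\tau>\eta\}-2p_0\ge\tfrac12e^{-L/2}1\{\tau>\eta,\ U\le L/2\}-2e^{-L}.$$

By monotonicity, $f\le f(\eta)\le e^{BL}$. If $\gamma<-2$, then $\tau>1/d\ge\eta$, and there $|\gamma f|\le1$. Otherwise $|\gamma f|\le2f$. Also $|\partial f|\le|\gamma f|+1$ and $|\partial F|\le Ue^{-U}\le1$. Lemma 4, applied to $-\psi$ with $K=Ce^{BL}$, gives

$$\nu(G\cap\{\tau>\eta,\ U\le L/2\})\le Ce^{-L/2}\le Cp^{-2}.$$

Sum over $j$ and use the second inequality in (18). ∎

### B.6 Proof of Lemma 6

The first two bounds are chi-squared tail bounds, since $\mathrm{Var}(\xi)\preceq2BI$, $P\xi=Pe$ and $\mathrm{rank}(P)\ge n/2$. For each fixed $M$, the variable $x_j^TM\xi$ is centered normal with variance at most $2Bn$. A union bound settles the case $m=0$.

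For $m\ge1$ we use the following form of Warren's theorem (Matoušek, 2002, Theorem 6.2.1). A family of $l\ge m$ real polynomials of degree at most $n$ in $m$ variables realizes at most $(50nl)^m$ sign patterns in $\{-1,0,1\}^l$.

Fix $j$. Each coordinate of $Mx_j/\sqrt n$ lies in $[-1,1]$. It is a ratio of polynomials of degree at most $n$ in $(\lambda_0/\lambda_i)_{i=1}^m$, with positive denominator. Compare every coordinate with every multiple of $1/n$ in $[-1,1]$. The outcomes are the signs of at most $3n^2$ polynomials, so there are at most $n^C$ patterns.

If $M$ and $M'$ have the same pattern, then $\|(M-M')x_j\|\le1$. Hence $|x_j^T(M-M')\xi|\le\|\xi\|\le C\sqrt n$. A union bound over $j$ and one representative of each pattern proves the third bound. The matrix $P$ is the limit of $M$ as all the ratios $\lambda_0/\lambda_i$ tend to infinity. ∎

### B.7 Proof of Lemma 7

This adapts the usual prior mass argument of posterior contraction theory. Let $E_0=\{A=\emptyset,\ \lambda\in[1,2]^{m+1}\}$. By (A1) and (4), $\mu(E_0)\ge1/C$.

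On $E_0$ we have $\mathrm{tr}\,\Sigma\le Cn$, and (9) gives $\|y\|^2\le Cn$. Therefore, on $E_0$,

$$\ell\ge(2\pi\,\mathrm{tr}\,\Sigma/n)^{-n/2}e^{-\|y\|^2}\ge e^{-Cn}.$$

For both null starts, it follows that $d\nu_0/d\pi\le\bar\ell\,e^{Cn}$. Kernels that preserve $\pi$ also preserve this bound. So for every $t$ and every set $E$ of values of $(\tau,\lambda)$,

$$\nu_t(E)\le e^{Cn}\int_E\ell\,d\mu .$$

For fixed $(\tau,\lambda)$, the function $\ell$ is a probability density in $y$. The true density of $y$ is at most $(2\pi\sigma^2)^{-n/2}$. Hence $\mathrm E_y\int_E\ell\,d\mu\le e^{Cn}\mu(E)$.

Apply Markov's inequality to the whole space and to $E=\{|A|\ge k\}$, for which $\mu(E)\le(pe^{-L})^k\le e^{-kL/2}$. Outside probability $2e^{-n}$, we obtain

$$\bar\ell\le e^{Cn},\qquad\sup_t\nu_t(|A|\ge k)\le e^{Cn-kL/2}.$$

Take $k$ to be a sufficiently large multiple of $n/L$. ∎

### B.8 Proof of Lemma 8

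Put $v=\omega(\beta-\hat\beta)\sim\mathrm N_p(0,V)$. By (6),

$$\mathrm E\|Xv\|_M^2=\mathrm{tr}(I-D_\tau^{-1}V)=\sum_j\tau_jk_j\le\Theta .$$

Since $V\preceq D_\tau$, both $n\mathrm E\|v_{T^c}\|^2$ and $\mathrm E\|Xv_{T^c}\|^2$ are at most $\Theta$. Moreover,

$$n\phi\|v_T\|^2\le2\|Xv\|_M^2+2\|Xv_{T^c}\|^2 .$$

Thus $n\phi\,\mathrm E\|v\|^2\le5\Theta$. A nonnegative quadratic form in a centered normal vector exceeds $C\log p$ times its mean with probability at most $1/p$. ∎

## C Proof of Proposition 3

The example is of Curie–Weiss type: the signal is invisible to small groups of its coordinates. Until the last sentence, $C$ denotes absolute constants. Let $\epsilon_0$ be a small absolute constant, and put $\phi=\epsilon_0^2/224$ and $s=\lfloor\phi n/(C_0L)\rfloor$. Choose a set $S$ of size $s$, with indicator vector $1_S$, and take

$$
X^TX=n\Big(I-\frac{1-\phi}s1_S1_S^T\Big),\qquad\beta^*=\frac{\epsilon_0}\phi\sqrt{\frac Ln}\,1_S .
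$$

The smallest eigenvalue of $X^TX$ is $n\phi$, and $\|X\beta^*\|^2=224sL\le n$. So the hypotheses of Proposition 2 hold for large $\kappa$. Also $X^TX\beta^*=\epsilon_0\sqrt{nL}\,1_S$. Normal tail bounds show that, with probability at least $1-C/p$,

$$
\|X^Ty\|_\infty\le2\epsilon_0\sqrt{nL},\qquad\frac n2\le\|y\|^2\le4n,\qquad\|\xi\|^2\le\|y\|^2-\frac12\|X\beta^*\|^2 .
$$

Put $\vartheta=\omega\beta$, and let $\Omega$ be the $\mathrm{Gamma}(n/2+1,\|y\|^2/2+1)$ law. Then $\Omega$ has mean at least $1/4$, and $\mathrm E_\Omega e^{b\lambda_0}\le e^{Cb}$ for $0\le b\le n/8$. Consider the product of $\Omega$ with the prior of $(\tau,\vartheta)$. The posterior is proportional to the measure $\tilde\pi$ whose density with respect to this product is $e^\Psi$, where

$$\Psi=\omega\langle X^Ty,\vartheta\rangle-\tfrac12\|X\vartheta\|^2 .$$

Put $x=\sqrt n\,\|\vartheta\|_1/(s\sqrt L)$, $E_1=\{|A|\le s/2\}$ and $E_2=\{x\le1\}$. The first term of $\Psi$ is at most $2\epsilon_0\omega sLx$.

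**The sets $E_1$ and $E_2$ nearly coincide.** On $E_2$ we have $\Psi\le\epsilon_0sL(1+\lambda_0)$. The prior probability of $E_1^c$ is at most $e^{-sL/4}$. Hence

$$\tilde\pi(E_2)\le e^{C\epsilon_0sL},\qquad\tilde\pi(E_2\setminus E_1)\le e^{(C\epsilon_0-1/4)sL}.$$

On $E_1$ we have $\|X\vartheta_A\|^2\ge n\|\vartheta_A\|^2/2\ge n\|\vartheta_A\|_1^2/s$. With $\iota=\sqrt n\,\|\vartheta_{A^c}\|_1$, this gives $\|X\vartheta\|\ge\sqrt{sL}\,x-2\iota$. Therefore

$$\Psi\le8\epsilon_0^2\lambda_0sL-sLx^2/8+2\iota^2\qquad\text{on }E_1 .$$

Under the prior, given $\tau$, the variable $\iota^2$ is stochastically smaller than $\chi_p^2/p$. It follows that $\tilde\pi(E_1\setminus E_2)\le Ce^{(C\epsilon_0^2-1/8)sL}$. For small $\epsilon_0$, we conclude that

$$
\tilde\pi(E_1\triangle E_2)\le Ce^{-sL/10},\qquad\tilde\pi(E_1)\le Ce^{sL}.\tag{20}
$$

**The posterior puts little mass on $E_1$.** Integrating $\vartheta$ out of $e^\Psi$ gives

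$$(\det\Sigma)^{-1/2}\exp\big\{\tfrac12\lambda_0(\|y\|^2-y^T\Sigma^{-1}y)\big\}.$$

Restrict to $\tau_j\in[1,e]$ for $j\in S$ and $\tau_j\le\eta$ for $j\notin S$. For both priors $g\ge e^{-3L}$ on $[1,e]$, so this set has prior probability at least $e^{-3sL}/2$. On it, Hadamard's inequality gives $\det\Sigma\le\prod_j(1+n\tau_j)\le e^{2sL}$. Moreover,

$$
y^T\Sigma^{-1}y=\min_\beta\big\{\|y-X\beta\|^2+\beta^TD_\tau^{-1}\beta\big\}\le\|\xi\|^2+\|\beta^*\|^2\le\|y\|^2-\tfrac14\|X\beta^*\|^2 .
$$

By Jensen's inequality in $\lambda_0$, the total mass of $\tilde\pi$ is at least $\exp(\|X\beta^*\|^2/32-5sL)=e^{2sL}$. Thus $\pi(E_1)\le Ce^{-sL}$.

**The chain stays in $E_1$.** Jensen's inequality also gives $\tilde\pi(A=\emptyset)\ge1/C$, because the prior mean of $\Psi$ given $A=\emptyset$ is at least $-np\eta/2$. Start the chain from $\pi_0$, and condition on the sequence of updates. After every update, its law is bounded by $\pi/\pi(A=\emptyset)$. By (20), each such law gives $E_1\triangle E_2$ probability at most $Ce^{-sL/10}$.

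Only a $\tau$ update can leave $E_1$, and a $\tau$ update does not change membership in $E_2$. So a chain that leaves $E_1$ is in $E_1\triangle E_2$ just before or just after doing so. Hence

$$\|\nu_t-\pi\|_{\mathrm{TV}}\ge\nu_t(E_1)-\pi(E_1)\ge1-C(t+1)e^{-sL/10}.$$

Since $sL\ge\phi n/(2C_0)$ for large $p$, the proposition follows. ∎
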